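\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
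\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\title{On the Quot formula for Chow groups, cobordism and Chow--Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Jiang's Quot formula for integral Chow groups for every perfect complex of Tor-amplitude $[0,1]$ on a scheme of finite type over a field, and give a closed formula for all its projectors. We lift the decomposition to modules over algebraic cobordism on any quasi-compact quasi-separated scheme. For special linear cobordism, and hence for Chow--Witt groups, a twisted formula holds as a filtration. This filtration splits when the complex has even rank, and need not split in odd rank.
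\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme, and let $\sE$ be a perfect complex on $X$ of Tor-amplitude $[0,1]$ and rank $\delta\ge0$. Locally, $\sE$ is the cone of a map of vector bundles $\sigma\colon F\to E$ with $\rank E-\rank F=\delta$. The sheaves
$$\sG:=H_0(\sE),\qquad \sK:=H_0(\sE^\vee[1])$$
are locally the cokernels of $\sigma$ and $\sigma^\vee$. Consider their Quot schemes of locally free quotients of ranks $d$ and $e$,
$$\cZ_d^+:=\Quot_{X,d}(\sG),\qquad \cZ_e^-:=\Quot_{X,e}(\sK).$$
If $\sE=\sG$ is a sheaf of homological dimension $\le1$, then $\sK=\mathscr{E}xt^1(\sG,\sO_X)$. In this case Jiang \cite[Thm.~4.1]{J20} decomposed the Chow groups of $\cZ_d^+$ into those of the $\cZ_{d-j}^-$. He assumes that $X$ is reduced and Cohen--Macaulay over a field of characteristic zero, and that the degeneracy loci are reduced of expected dimension. He computes the projectors for the top and lowest strata \cite[App.~A]{J20}. We remove these assumptions, find all the projectors, and extend the formula to theories that have no projective bundle formula.

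Fix $d\ge0$. For $0\le j\le\min\{d,\delta\}$ put $e=d-j$, and let $r_\pm$ be the projections of $\Gamma_j:=\cZ_d^+\times_X\cZ_e^-$ to its factors. Let $Q$ be the universal quotient on $\cZ_d^+$, and $U$ the dual of the universal quotient on $\cZ_e^-$. On $\Gamma_j$ we have the $K$-theory classes
$$\cA:=Q-U,\qquad \cB:=\sE-\cA,$$
of ranks $j$ and $\delta-j$. Let $B_{j,\delta-j}$ be the set of partitions in the box with $j$ rows and $\delta-j$ columns, and let $\lambda^c$ be the complement of $\lambda$ in this box.

\begin{theoremstar}[See Thm.~\ref{thm:chow}]
Let $X$ be any scheme of finite type over a field. The maps
$$\Phi_{j,\lambda}=r_{+*}\big(s_\lambda(\cA)\cap r_-^!(-)\big),\qquad
\Psi_{j,\lambda}=(-1)^{e(\delta-j)}\,r_{-*}\big(s_{\lambda^c}(-\cB)\cap r_+^!(-)\big)$$
are the components of mutually inverse isomorphisms of integral Chow groups
$$\bigoplus_{j}\ \bigoplus_{\lambda\in B_{j,\delta-j}}CH_{k-d(\delta-j)+|\lambda|}(\cZ_{d-j}^-)\ \rightleftarrows\ CH_k(\cZ_d^+).$$
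\end{theoremstar}

Here $s_\lambda$ is a Schur class and $r_\pm^!$ are virtual pullbacks.

For an $X$-scheme $Z$ with a line bundle $L$, let $h(Z;L)$ be its $L$-twisted cohomological motive over $X$, with coefficients in algebraic cobordism $\MGL$ or special linear cobordism $\MSL$ (\S\ref{sec:motives}). Write $\{i\}$ for the Tate twist $(i)[2i]$.

\begin{theoremstar}[See Thm.~\ref{thm:motive}]
Let $X$ be any quasi-compact quasi-separated scheme.
\begin{enumerate}
\item With $\MGL$-coefficients,
$$h(\cZ_d^+)\simeq\bigoplus_j\bigoplus_{\lambda\in B_{j,\delta-j}}h(\cZ_e^-)\{-e(\delta-j)-|\lambda|\}.$$
\item With $\MSL$-coefficients, $h(\cZ_d^+;(\det Q)^d)$ has a finite filtration with graded pieces
$$h\big(\cZ_e^-\times\Gr_j(\delta);\sL_j\big)\{-e(\delta-j)\},\qquad
\sL_j:=(\det U)^{e+\delta}\otimes\sO(j)\otimes(\det\sE)^d.$$
If $\delta$ is even, it is the direct sum of these pieces.
\end{enumerate}
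\end{theoremstar}

There is a second filtration for the twist $(\det Q)^{d+\delta}$. Twists matter only modulo squares, so there are two cases.
\begin{itemize}
\item If $\delta$ is odd, every power of $\det Q$ has a filtration, but splitting can fail.
\item If $\delta$ is even, the twist $(\det Q)^d$ has a direct sum formula. For the other parity even the filtration can fail to exist.
\end{itemize}
Both failures are shown in Example~\ref{ex:sharp}.

The absence of dimension conditions is what drives the proof of the second theorem. We may replace $\sE$ by the complex $\sE\oplus\sO^\delta[1]$ of rank zero. This turns the problem into a flop between $\Quot_d(\sG)$ and $\Quot_d(\sK\oplus\sO^\delta)$. On each fibre, the flop correspondence becomes the diagonal of a Grassmannian after passing to an affine bundle. The projectors come from a separate argument: in fixed point coordinates, $\Phi$ is a rescaled exterior power of a Cauchy--Vandermonde matrix.

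\begin{remark}[Earlier work]
The case $d=1$ of Jiang's theorem is in \cite{J19}. The analogous semiorthogonal decomposition was proved by Toda \cite{Tod} over smooth complex varieties, by Jiang \cite{J23} over any base in characteristic zero, and by Jiang--Zong \cite{JZ} over arbitrary bases. It gives the formula in $K$-theory, which does not determine integral Chow groups or cobordism. The class $\cB$ is that of the universal complex of \cite{J23}. Jiang--Li--Zhao \cite{JLZ} use an orthogonalization procedure to turn the Quot formula into a Clifford module structure. Their application to Chow groups of moduli spaces is made under an assumption that ensures smoothness. In the unoriented setting, the closest results we know concern Grassmann bundles and blowups along regular centres, by Balmer--Calm\`es \cite{BC1,BC2} and Yang \cite{Ya}.
\end{remark}

\subsection{Applications}
The first theorem applies to coherent sheaves of any homological dimension, with the Auslander transpose in place of $\mathscr{E}xt^1$. It gives the determinantal blowup formula of \cite{J20} under a linear instead of a quadratic codimension bound, and the formula for linear series on every smooth curve. The second theorem gives formulae for Chow--Witt groups and for the integral cohomology of real loci. See \S\ref{sec:app}.

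\subsection*{Convention}
All schemes are quasi-compact and quasi-separated. The index $j$ ranges over $0\le j\le\min\{d,\delta\}$, and $e=d-j$. We write $\Gr_j(\delta)$ for the Grassmannian over $\ZZ$ of rank $j$ quotients of $\sO^\delta$, and $\sO(1)$ for its Pl\"ucker bundle. Pullbacks of bundles are omitted from the notation.

\section{Preliminaries}

\subsection{Quot schemes and their models}
A \emph{presentation} of $\sE$ is a global map $\sigma\colon F\to E$ of vector bundles, of ranks $m$ and $n$, with cone $\sE$. One exists if $X$ has an ample family of line bundles. Given a presentation, let $G_+$ be the Grassmann bundle of rank $d$ quotients $Q=E/R$, and $G_-$ that of rank $e$ subbundles $U\subset F$. Then $\cZ_d^+\subset G_+$ is defined by $\sigma(F)\subset R$, and $\cZ_e^-\subset G_-$ by $\sigma(U)=0$. We have $\cB=R-F/U$. The scheme $\Gamma_j$ is the zero scheme of the section induced by $\sigma$ of either of the bundles
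\begin{equation}\label{eq:sections}
\Hom(U,R)\ \text{ on }\ \cZ_d^+\times_XG_-,\qquad \Hom(F/U,Q)\ \text{ on }\ G_+\times_X\cZ_e^-.
\end{equation}
So $r_+$ and $r_-$ have virtual relative dimensions $-e(\delta-j)$ and $d(\delta-j)$.

Let $X$ be of finite type over a field. Then $r_\pm^!$ is flat pullback followed by the localized top Chern class of the section in \eqref{eq:sections}. These operators do not require a presentation. Indeed, $r_-$ is the truncation of the derived Grassmannian of $\mathrm{cone}(U[1]\to\sE)$ over $\cZ_e^-$, and $r_+$ is that of $\mathrm{fib}(\sE\to Q)^\vee[1]$ over $\cZ_d^+$. Derived Grassmannians of perfect complexes of Tor-amplitude $[0,1]$ are quasi-smooth and commute with base change \cite{J22}. Hence $r_\pm^!$ are defined by \cite{Man}, as bivariant classes compatible with base change in $X$. For Chern classes of perfect complexes see \cite[Chow Homology and Chern Classes]{St}.

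Let $S$ be $\Spec\ZZ$ or the spectrum of a field. A \emph{model} over $S$ is the total space $H$ of $\Hom(F,E)$ with its tautological presentation, where $E,F$ are vector bundles on a smooth quasi-projective $S$-scheme $M$. For a model we form $G_\pm$ over $M$. Then $\cZ_d^+$, $\cZ_e^-$ and $\Gamma_j$ are the total spaces of
$$\Hom(F,R),\qquad\Hom(F/U,E),\qquad\Hom(F/U,R)$$
over $G_+$, $G_-$ and $G_+\times_MG_-$. They are smooth over $S$, and the sections in \eqref{eq:sections} are regular. The \emph{split model} $H_N$ has base $M_N=(\PP^N)^{n+m}$. Its bundles $E$ and $F$ are the sums of the bundles $\sO(1)$ of the first $n$ and the last $m$ factors.

\begin{lemma}\label{lem:split}
Let $X$ be an $S$-scheme with an ample family of line bundles. After pullback along a tower of projective bundles and a torsor under a vector bundle, any presentation on $X$ is pulled back from a split model.
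\end{lemma}

\begin{proof}
Pass to the complete flag bundles of $E$ and $F$, and then to a torsor under a vector bundle whose total space is affine \cite[Prop.~4.4]{Wei}. There the flags split and all line bundles are globally generated.
\end{proof}

\subsection{Schur functions}
For a virtual bundle $V$ put
$$\sum_ih_i(V)t^i=\Big(\sum_ic_i(V)(-t)^i\Big)^{-1},\qquad s_{\lambda/\mu}(V)=\det\big(h_{\lambda_p-\mu_q-p+q}(V)\big)_{p,q}.$$
Then $s_\lambda(V+W)=\sum_{\mu\subseteq\lambda}s_{\lambda/\mu}(V)s_\mu(W)$. A list of variables stands for a bundle with these Chern roots. For lists $x,y$ put
$$(x|y)=\prod_{i,k}(x_i-y_k),\qquad\Delta(x)=\prod_{i<i'}(x_i-x_{i'}),\qquad P_x(z)=\prod_i(z-x_i).$$
For $W=0$ the next lemma is a case of the formula of Moens--Van der Jeugt \cite{MJ}.

\begin{lemma}\label{lem:det}
Let $x$ and $y$ have lengths $d$ and $e$, and let $\mu$ have at most $j=d-e$ parts. Let $C$ be the $d\times d$ matrix whose $i$-th row consists of $(x_i-y_k)^{-1}$ for $1\le k\le e$, followed by $h_{\mu_p+j-p}(x_i-W)$ for $1\le p\le j$. Then
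$$\det C=\varepsilon\,\frac{\Delta(x)\Delta(y)}{(x|y)}\,s_\mu(x-y-W),$$
where $\varepsilon=\pm1$ depends only on $d$ and $e$.
\end{lemma}

\begin{proof}
All signs below depend only on $d,e$. Multiply the $i$-th row by $P_y(x_i)$. The polynomials $P_y(z)/(z-y_k)$ are obtained from $1,z,\dots,z^{e-1}$ by a matrix of determinant $\pm\Delta(y)$, as one sees by evaluating at $y$. Hence
$$(x|y)\det C=\pm\Delta(y)\det\big[\,x_i^{k-1}\ \big|\ P_y(x_i)\,h_{\mu_p+j-p}(x_i-W)\,\big].$$
Multiply the last matrix on the left by $(x_i^{q-1}/P_x'(x_i))_{1\le q,i\le d}$, which has determinant $\pm\Delta(x)^{-1}$. For a polynomial $f$, the sum $\sum_if(x_i)/P_x'(x_i)$ is the coefficient of $z^{-1}$ in the expansion of $f/P_x$ at infinity. So the first block of the product is $(h_{q+k-1-d}(x))_{q,k}$. It vanishes in the rows $q\le j$, and in the other rows it is antitriangular with antidiagonal entries $1$. Since $P_y/P_x=z^{-j}\sum_sh_s(x-y)z^{-s}$, the second block has entries $h_{\mu_p-p+q}(x-y-W)$ in the rows $q\le j$. Their determinant is $s_\mu(x-y-W)$.
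\end{proof}

\subsection{Relative motives}\label{sec:motives}
Let $D(X)$ be the $\infty$-category of modules over $\MSL$, or over $\MGL$, in the stable motivic homotopy category of $X$. We use the following facts, for which see \cite{DJK} and \cite[\S16, Prop.~B.3]{BH}.

\begin{enumerate}
\item[(M1)] $D$ is a Nisnevich sheaf. It has the six operations, with proper base change, projection formula and localization triangles. Pullback along a torsor under a vector bundle is fully faithful. On a Noetherian scheme of finite dimension, a morphism is invertible if its pullback to every point is.
\item[(M2)] A virtual bundle $v$ has an invertible Thom object $\Th(v)$, multiplicative in $v$. If $V$ is a vector bundle with trivial determinant, then $\Th(V)\simeq\one\{\rank V\}$. For $\MGL$ this holds for every $V$.
\item[(M3)] A smoothable local complete intersection morphism $f$, with virtual tangent bundle $T_f$, has a trace $\tr_f\colon f_!\Th(T_f)\to\one$. Traces are compatible with composition and with Tor-independent base change. The adjoint $\Th(T_f)\to f^!\one$ is invertible if $f$ is smooth or is a morphism between smooth $S$-schemes.
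\end{enumerate}

For a line bundle $L$ put $\tw L=\Th(L-\sO)$. Applying (M2) to $V\oplus\det V^\vee$ and to $\det V\oplus\det V^\vee$ gives the first two of the isomorphisms
\begin{equation}\label{eq:thom}
\Th(v)\simeq\tw{\det v}\{\rank v\},\qquad\tw{L\otimes L'}\simeq\tw L\otimes\tw{L'},\qquad\tw{L^2}\simeq\one,
\end{equation}
where $v$ is a difference of vector bundles. For the third, the complements of the zero sections in $L$ and $L^\vee$ are isomorphic, so $\tw L\simeq\tw{L^\vee}$; see \cite{An}. For $\pi\colon Z\to X$ put
$$h(Z;L):=\pi_*\tw L\in D(X),\qquad h(Z):=\pi_*\one.$$
For proper $\pi$ these objects commute with base change.

Let $s$ be a section of a vector bundle $\xi$, and let $i$ be the inclusion of its zero scheme. Pulling back the trace of the zero section along $s$ gives a map $\tr_s\colon i_*\Th(-\xi)\to\one$. It commutes with every base change, and it equals $\tr_i$ when $s$ is regular. By homotopy invariance, the composite
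\begin{equation}\label{eq:euler}
\Th(-\xi)\longrightarrow i_*\Th(-\xi)\xrightarrow{\ \tr_s\ }\one
\end{equation}
does not depend on $s$. It is the \emph{Euler map} of $\xi$. Given a presentation, the maps $\tr_s$ for \eqref{eq:sections} and the traces of $G_\mp$ define virtual pushforwards $r_{\pm*}$ on $\MGL$-motives.

\subsection{Correspondences}\label{sec:corr}
Here and in \S\ref{sec:proj}, either $S$ is the spectrum of a field and $A=CH$, or $S=\Spec\ZZ$ and $A=\MGL$. For a quasi-projective $S$-scheme $Y$, let $A_*(Y)$ be $CH_*(Y)$ or the Borel--Moore homology $\MGL_{2*,*}(Y/S)$. For smooth $Y$ we identify it with the commutative ring $A^*(Y)$. Each theory is part of a bigraded theory with long exact localization sequences, homotopy invariance and a projective bundle formula. For $CH$ this is the theory of higher Chow groups \cite{Bl}.

Let $H$ be a model, and let $Z,Z'$ be smooth over $S$ and projective over $H$. A \emph{correspondence} from $Z$ to $Z'$ is a class $\gamma\in A_*(Z\times_HZ')$. For $CH$ this is the same as a bivariant class for $Z\times_HZ'\to Z$ \cite[Props.~17.3.1, 17.4.2]{Ful}. For $\MGL$ it is the same as a morphism $h(Z)\to h(Z')\{i\}$ in $D(H)$, by adjunction, proper base change and (M3). So correspondences can be composed. An identity between them gives, for every $X\to H$, the same identity between the induced maps of Chow groups, respectively of motives over $X$. On $A^*(Z)$ the correspondence acts by $\alpha\mapsto p'_*(p^*\alpha\cap\gamma)$, where $p,p'$ are the projections.

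There is a power series $u(x,y)$ with constant term $1$ such that
$$c_1(L\otimes L'^\vee)=(x-y)\,u(x,y),\qquad x=c_1(L),\quad y=c_1(L').$$
For $CH$ it is $1$. Put $u(V,W)=\prod_{i,k}u(x_i,y_k)$ for bundles with Chern roots $x,y$, and extend this bimultiplicatively to virtual bundles. Then
\begin{equation}\label{eq:ctop}
c_{\rm top}(\Hom(W,V))=(x|y)\,u(V,W).
\end{equation}
For $\lambda\in B_{j,\delta-j}$ we define correspondences between $\cZ_e^-$ and $\cZ_d^+$ by
\begin{equation}\label{eq:kernels}
\begin{aligned}
\Phi_{j,\lambda}&=r_{+*}\big(s_\lambda(\cA)\,u(\cB,U)^{-1}\cdot r_-^*(-)\big),\\
\Psi_{j,\lambda}&=(-1)^{e(\delta-j)}\,r_{-*}\big(s_{\lambda^c}(-\cB)\,u(Q,\cB)\cdot r_+^*(-)\big).
\end{aligned}
\end{equation}
We write $\Phi$ and $\Psi$ for the maps with these components.

\section{Grassmannian flops and universal projectors}

\subsection{Grassmannian flops}
In this subsection and the next, the coefficients are $\MSL$ or $\MGL$.

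\begin{theorem}[Flop formula]\label{thm:flop}
Let $H$ be a model over $\ZZ$ with $\delta=0$. Put $L_+=(\det Q)^d$ and $L_-=(\det U\otimes\det\sE)^d$. Then $h(\cZ_d^-;L_-)\simeq h(\cZ_d^+;L_+)$ in $D(H)$.
\end{theorem}

\begin{proof}
By \eqref{eq:sections}, $T_{r_+}=\Hom(U,F/U)-\Hom(U,R)$. It has rank zero, and its determinant is $L_+\otimes L_-$ modulo squares. So \eqref{eq:thom} gives an isomorphism
$$\theta\colon\tw{L_-}\xrightarrow{\ \sim\ }\Th(T_{r_+})\otimes\tw{L_+}\qquad\text{on }\Gamma_0.$$
Let $\Phi_\theta\colon h(\cZ_d^-;L_-)\to h(\cZ_d^+;L_+)$ be the composite of pullback along $r_-$, the map $\theta$, and the trace of $r_+$. We show that $\Phi_\theta$ is invertible for every choice of $\theta$. By (M1) it suffices to do so at each point $x\in H$. Let $\kappa$ be its residue field.

\medskip\noindent\emph{Reduction to the zero matrix.}
Choose bases in which $\sigma(x)=1\oplus0_k$, with $0_k$ the zero matrix of size $k$. If $k<d$, both fibres are empty. Otherwise let $H'$ be the model of $k\times k$ matrices over $\kappa$, and map it to $H$ by $\sigma'\mapsto1\oplus\sigma'$. The schemes $\cZ_d^\pm$ and $\Gamma_0$ pull back to those of $H'$. These are smooth over $\kappa$, and $r_+$ still has relative dimension zero. Hence the first section in \eqref{eq:sections} stays regular, and the base change of $r_+$ is Tor-independent. By (M3), $\Phi_\theta$ pulls back to a map of the same form on $H'$. So we may assume that $E=F=\kappa^n$ and that $x$ is the zero matrix.

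Over this point the three schemes are $G_+$, $G_-$ and $G_+\times G_-$, and the section of $\xi=\Hom(U,R)$ vanishes identically. Thus the fibre of $\Phi_\theta$ is the following map
$$\phi_Y\colon h(G_-;L_-)\to h(Y;L_+),\qquad\text{for }Y=G_+.$$
Pull back to $Y\times G_-$, apply
$$\tw{L_-}\xrightarrow{\ \theta\ }\Th(T_{G_-}-\xi)\otimes\tw{L_+}\xrightarrow{\ \text{Euler map}\ }\Th(T_{G_-})\otimes\tw{L_+},$$
and take the trace along $Y\times G_-\to Y$.

\medskip\noindent\emph{Comparison with the diagonal.}
Let $G'$ be a second copy of $G_-$, with subbundle $U'$. Let
$$J=\{(R,U')\in G_+\times G'\mid E=R\oplus U'\}.$$
Both $J\to G_+$ and $J\to G'$ are torsors under vector bundles. On $J$ we have $Q\simeq U'$ and $R\simeq E/U'$. So on $J$ and $J\times G_-$ the bundles $L_+$ and $\xi$ are also the pullbacks of
$$L'=(\det U')^d\ \text{ on }G',\qquad \xi'=\Hom(U,E/U')\ \text{ on }G'\times G_-.$$
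By full faithfulness, the pullback of $\theta$ to $J\times G_-$ descends to an isomorphism $\theta'$ on $G'\times G_-$. These data define $\phi_J$ and $\phi_{G'}$ by the recipe above. The pullback isomorphisms
$$h(G_+;L_+)\xrightarrow{\ \sim\ }h(J;L_+)\xleftarrow{\ \sim\ }h(G';L')$$
carry both $\phi_{G_+}$ and $\phi_{G'}$ to $\phi_J$. It remains to show that $\phi_{G'}$ is invertible.

The tautological section of $\xi'$ is regular, and its zero scheme is the diagonal. By \eqref{eq:euler}, the Euler map of $\xi'$ is restriction to the diagonal followed by the trace of the diagonal. Both projections are the identity on the diagonal. Hence $\phi_{G'}$ is the map induced by the restriction of $\theta'$ to the diagonal, followed by the trace of the identity. Both are invertible.
\end{proof}

\subsection{Adding a free summand}
The next argument follows Karpenko's method for relative cellular spaces \cite{Kar}.

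\begin{proposition}\label{prop:free}
Let $X$ be Noetherian, and let $Y=\Quot_{X,d}(\sK\oplus\sO^\delta)$, with universal quotient $P$. Then $h(Y;(\det P)^d)$ has a finite filtration with graded pieces
$$h\big(\cZ_e^-\times\Gr_j(\delta);(\det U)^{e+\delta}\otimes\sO(j)\big)\{-e(\delta-j)\}.$$
It splits if $\delta$ is even, or if the coefficients are $\MGL$.
\end{proposition}

\begin{proof}
Put $L=(\det P)^d$. Let $Y_{\le e}$ be the closed locus where $\sK\to P$ has rank at most $e$. Let $Y_e\subset Y_{\le e}$ be the open part where its cokernel is locally free of rank $j$. Write $h_c$ for direct image with compact support. There are triangles
\begin{equation}\label{eq:triangle}
h_c(Y_e;L)\to h(Y_{\le e};L)\to h(Y_{\le e-1};L).
\end{equation}
On $Y_e$ the image of $\sK$ is a rank $e$ quotient $U^\vee$ of $\sK$. The cokernel is a rank $j$ quotient $\sO^\delta/R_0$, and $R_0$ maps to $U^\vee$. Conversely, these data determine $P=(U^\vee\oplus\sO^\delta)/R_0$. So $Y_e$ is the total space of $V=\Hom(R_0,U^\vee)$ over $C_j:=\cZ_e^-\times\Gr_j(\delta)$. Modulo squares,
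$$L|_{Y_e}=(\det U)^d\otimes\sO(d),\qquad\det V=(\det U)^{\delta-j}\otimes\sO(e).$$
Direct image with compact support along $Y_e\to C_j$ sends $\one$ to $\Th(-V)$. By \eqref{eq:thom}, $h_c(Y_e;L)$ is therefore the stated piece.

To split \eqref{eq:triangle}, let $p\colon\overline Y_e\to C_j$ be the Grassmann bundle of rank $\delta-j$ subbundles $W\subset U^\vee\oplus R_0$. The quotient $P=(U^\vee\oplus\sO^\delta)/W$ defines a proper map $\overline Y_e\to Y_{\le e}$. The preimage of $Y_e$ is the locus where $W\to R_0$ is invertible, and it maps isomorphically onto $Y_e$. Modulo squares and line bundles from $C_j$, we have
$$L=(\det W)^d,\qquad\det T_p=(\det W)^{e+\delta-j}\qquad\text{on }\overline Y_e.$$
The exponents add up to $2e+\delta$. So under either hypothesis, $\tw L\simeq\Th(T_p)\otimes p^*I$ for an invertible object $I$ of $D(C_j)$. Pullback to $\overline Y_e$ followed by $\tr_p$ maps $h(Y_{\le e};L)$ to the direct image of $I$. Its composite with the first arrow of \eqref{eq:triangle} is the trace of the vector bundle $Y_e\to C_j$, which is invertible. Hence that arrow has a left inverse.
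\end{proof}

\subsection{Universal projectors}\label{sec:proj}
We use the setting of \S\ref{sec:corr}, on the split models $H_N$. A hat denotes the graded inverse limit over $N$. Let $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_m)$ be the Chern roots of $E$ and $F$. Then $\Lambda=\widehat A(M)$ is the graded power series ring $A^*(S)[[a,b]]$. Differences of distinct variables are non-zero-divisors in $\Lambda$. Let $\Lambda'$ be obtained by inverting them.

The coordinate sections of $G_+$ are indexed by $d$-subsets $I\subset\{1,\dots,n\}$, with $Q$ having roots $a_I$. Those of $G_-$ are indexed by $e$-subsets $J\subset\{1,\dots,m\}$, with $U$ having roots $b_J$. For a fibre product $G$ of such Grassmann bundles, $\widehat A(G)$ is free over $\Lambda$, of rank equal to the number of coordinate sections. Pushforward from these sections followed by restriction to them is the diagonal matrix of the classes $c_{\rm top}(T_{G/M})$. By \eqref{eq:ctop} this matrix is invertible over $\Lambda'$, so both maps are. Hence restriction to the coordinate sections is injective, and pushforward along $G$ is given by the usual localization formula.

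\begin{lemma}\label{lem:matrix}
The maps $\Phi$ and $\Psi$ between $\bigoplus_{j,\lambda}\widehat A(\cZ_e^-)$ and $\widehat A(\cZ_d^+)$ are mutually inverse.
\end{lemma}

\begin{proof}
We have $\widehat A(\cZ^\pm)=\widehat A(G_\pm)$. By \eqref{eq:sections}, $r_{+*}$ multiplies by $c_{\rm top}(\Hom(U,R))$ and pushes forward along $G_-$. Likewise $r_{-*}$ multiplies by $c_{\rm top}(\Hom(F/U,Q))$ and pushes forward along $G_+$. By \eqref{eq:ctop}, localization produces the factors $u(\cB,U)$ and $u(Q,\cB)^{-1}$. These cancel the factors in \eqref{eq:kernels}. So on restrictions to coordinate sections, the two maps have matrices
\begin{align*}
\Phi_{I,(J,\lambda)}&=s_\lambda(a_I-b_J)\,\frac{(a_{I^c}|b_J)}{(b_{J^c}|b_J)},\\
\Psi_{(J,\lambda),I}&=(-1)^{e(\delta-j)}s_{\lambda^c}(a_I-b_J-\sE)\,\frac{(a_I|b_{J^c})}{(a_I|a_{I^c})},
\end{align*}
where $\sE=a-b$. It suffices to show that these matrices are inverse over $\QQ(a,b)$.

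Put $w_i=P_b(a_i)/P_a'(a_i)$ and $v_k=-P_b'(b_k)/P_a(b_k)$. The pairing
$$[f,g]=\sum_iw_if(a_i)g(a_i)$$
is the sum of the residues of $fgP_b/P_a$ at the points $a_i$. For $1\le k\le m$ and $0\le s<\delta$, let
$$f_k=(z-b_k)^{-1},\qquad g_s=h_{\delta-1-s}(z-\sE)=\sum_{i=0}^{\delta-1-s}h_i(-\sE)\,z^{\delta-1-s-i}.$$
The residue theorem gives $[f_k,f_k]=v_k$ and $[f_k,f_l]=0$ for $k\ne l$. It also shows that $f_k$ is orthogonal to all polynomials of degree less than $\delta$. Since $P_b/P_a=z^{-\delta}\sum_ih_i(\sE)z^{-i}$, for $0\le s'<\delta$ we get
$$[g_s,z^{s'}]=\sum_ih_i(-\sE)\,h_{s'-s-i}(\sE),$$
which is $1$ if $s=s'$ and $0$ otherwise. Let $C$ and $C'$ be the $n\times n$ matrices whose columns are the values at $a_1,\dots,a_n$ of
$$f_1,\dots,f_m,z^{\delta-1},\dots,1\qquad\text{and}\qquad f_1,\dots,f_m,g_{\delta-1},\dots,g_0.$$
We have shown that
\begin{equation}\label{eq:gram}
C'^{\,t}\,\mathrm{diag}(w_1,\dots,w_n)\,C=\mathrm{diag}(v_1,\dots,v_m,1,\dots,1).
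\end{equation}

The sets of $d$ columns correspond to the pairs $(J,\lambda)$: take the $f_k$ with $k\in J$, and the indices $s=\lambda_p+j-p$ for $1\le p\le j$. The numbers $\delta-1-s$ are then the numbers $\lambda^c_p+j-p$ in reverse order. Lemma~\ref{lem:det} gives the minors
\begin{align*}
C_{I,(J,\lambda)}&=\varepsilon\,\frac{\Delta(a_I)\Delta(b_J)}{(a_I|b_J)}\,s_\lambda(a_I-b_J),\\
C'_{I,(J,\lambda)}&=(-1)^{\binom j2}\varepsilon\,\frac{\Delta(a_I)\Delta(b_J)}{(a_I|b_J)}\,s_{\lambda^c}(a_I-b_J-\sE).
\end{align*}
The products $w_I=\prod_{i\in I}w_i$ and $v_J=\prod_{k\in J}v_k$ are
$$w_I=\frac{(-1)^{\binom d2}(a_I|b)}{\Delta(a_I)^2\,(a_I|a_{I^c})},\qquad
v_J=(-1)^{e\delta+\binom e2}\,\frac{\Delta(b_J)^2\,(b_{J^c}|b_J)}{(a|b_J)}.$$
Put $\eta_J=\varepsilon(-1)^{e\delta+\binom e2}\Delta(b_J)$. Using $\binom d2=\binom e2+\binom j2+ej$, we obtain
$$\Phi_{I,(J,\lambda)}=\frac{\eta_J\,C_{I,(J,\lambda)}}{\Delta(a_I)\,v_J},\qquad
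\Psi_{(J,\lambda),I}=\frac{\Delta(a_I)\,w_I\,C'_{I,(J,\lambda)}}{\eta_J}.$$
The $d$-th exterior power of \eqref{eq:gram} now says that $\Psi\Phi=1$. The matrices are square, so $\Phi\Psi=1$.
\end{proof}

To pass from maps to correspondences we need a faithfulness statement. It is modelled on the faithfulness of the polynomial representation of a quiver Hecke algebra \cite{VV}.

\begin{lemma}\label{lem:faithful}
Let $Z,Z'$ be two Quot schemes of $\sG$, or two Quot schemes of $\sK$. Let $\gamma=(\gamma_N)$ be a compatible family of correspondences from $Z$ to $Z'$ over the $H_N$. If $\gamma$ acts by zero on $\widehat A(Z)$, then $\gamma=0$.
\end{lemma}

\begin{proof}
The sign of $\delta$ plays no role here, so by symmetry we may consider $\sG$. Let $G,G'$ be the two Grassmann bundles over $M=M_N$, with quotients $Q=E/R$ and $Q'=E/R'$. Consider the inclusion
$$i\colon Y:=Z\times_HZ'\hookrightarrow V:=G\times_MG'\times_MH.$$

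Let $O_c\subset G\times_MG'$ be the locus where $E\to Q\oplus Q'$ has constant rank $c$. Let $\widetilde O_c$ parametrize a rank $c$ quotient $P$ of $E$ together with quotients $Q,Q'$ of $P$. It is smooth and projective over $M$. It maps to the locus of rank at most $c$, isomorphically over $O_c$. The flag $R\cap R'\subset R\subset R+R'$ makes $O_c$ a torsor under a vector bundle over a flag bundle of $E$. So the bigraded cohomology of $O_c$ is free over that of $M$. It has a basis $\{\beta\}$ of polynomials, independent of $N$, in the Chern classes of $E,P,Q,Q'$. These classes extend to $\widetilde O_c$.

The parts $Y_c$ and $V_c$ of $Y$ and $V$ over $O_c$ are the total spaces of $\Hom(F,\ker(E\to P))$ and $\Hom(F,E)$. On $\widetilde O_c$ the same bundles have smooth total spaces, projective over $Y_{\le c}$ and $V_{\le c}$. Pushing forward from them shows that restriction of Borel--Moore homology from $Y_{\le c}$ to $Y_c$ is surjective in every bidegree, and likewise for $V$. Thus the localization sequences break into short exact sequences. The modules $A_*(Y)$ and $A_*(V)$ are free over $A^*(M)$ on the pushforwards of the classes $\beta$, for all $c$. These bases are compatible with restriction in $N$, since the total spaces are smooth over $M_N$.

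In the limit, $i_*$ is therefore a map of finitely filtered $\Lambda$-modules with free graded pieces $\widehat A(O_c)$. On the $c$-th piece it is multiplication by $c_{\rm top}(\Hom(F,P))$. This class divides $c_{\rm top}(\Hom(F,E))=(a|b)\,u(E,F)$, which is a non-zero-divisor of $\Lambda$. Hence $i_*$ is injective in the limit.

Finally, $i_*\gamma$ acts as the composite of restriction from $G\times_MH$ to $Z$, the map $\gamma$, and pushforward from $Z'$ to $G'\times_MH$. So the class $i_*\gamma\in\widehat A(V)=\widehat A(G\times_MG')$ acts by zero on $\widehat A(G)$. Apply it to the classes of the coordinate sections of $G$. This shows that it restricts to zero on every coordinate section of $G\times_MG'$. Hence $i_*\gamma=0$, and $\gamma=0$.
\end{proof}

Apply Lemma~\ref{lem:faithful} to $\Phi\Psi-1$ and to the components of $\Psi\Phi-1$. By Lemma~\ref{lem:matrix} we obtain:

\begin{proposition}\label{prop:universal}
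On every split model, $\Phi$ and $\Psi$ are mutually inverse correspondences. \qed
\end{proposition}

\section{Main results}

Let $\sE$ be a perfect complex on $X$ of Tor-amplitude $[0,1]$ and rank $\delta\ge0$, and let $d\ge0$.

\begin{theorem}\label{thm:chow}
Let $X$ be of finite type over a field, and let $k\in\ZZ$. The maps $\Phi_{j,\lambda}=r_{+*}(s_\lambda(\cA)\cap r_-^!(-))$ give an isomorphism
$$\Phi\colon\bigoplus_{j=0}^{\min\{d,\delta\}}\bigoplus_{\lambda\in B_{j,\delta-j}}CH_{k-d(\delta-j)+|\lambda|}(\cZ_{d-j}^-)\xrightarrow{\ \sim\ }CH_k(\cZ_d^+).$$
Its inverse has components $\Psi_{j,\lambda}=(-1)^{e(\delta-j)}r_{-*}(s_{\lambda^c}(-\cB)\cap r_+^!(-))$. In particular, the $\Phi_{j,\lambda}\Psi_{j,\lambda}$ are orthogonal projectors whose sum is the identity.
\end{theorem}

On $\cZ_e^-\times\Gr_j(\delta)$ put
$$\sL_j=(\det U)^{e+\delta}\otimes\sO(j)\otimes(\det\sE)^d,\qquad
\sL_j'=(\det U)^{e}\otimes\sO(j+\delta)\otimes(\det\sE)^e.$$

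\begin{theorem}\label{thm:motive}
Let $X$ be any quasi-compact quasi-separated scheme.
\begin{enumerate}
\item With $\MGL$-coefficients, there is an isomorphism in $D(X)$
$$\bigoplus_{j=0}^{\min\{d,\delta\}}\bigoplus_{\lambda\in B_{j,\delta-j}}h(\cZ_e^-)\{-e(\delta-j)-|\lambda|\}\simeq h(\cZ_d^+).$$
If $X$ has an ample family of line bundles, then for any presentation the formulae \eqref{eq:kernels}, with virtual pushforwards, give such an isomorphism and its inverse.
\item With $\MSL$-coefficients, $h(\cZ_d^+;(\det Q)^d)$ and $h(\cZ_d^+;(\det Q)^{d+\delta})$ have finite filtrations in $D(X)$. Their graded pieces, indexed by $j$, are respectively
$$h\big(\cZ_e^-\times\Gr_j(\delta);\sL_j\big)\{-e(\delta-j)\}\quad\text{and}\quad
h\big(\cZ_e^-\times\Gr_j(\delta);\sL_j'\big)\{-e(\delta-j)\}.$$
\item If $\delta$ is even, each object in \textup{(2)} is the direct sum of its graded pieces.
\end{enumerate}
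\end{theorem}

Apart from the maps \eqref{eq:kernels}, we do not claim that these isomorphisms are canonical. Tensoring with a module over $\MGL$ or $\MSL$ gives the same statements with coefficients in that module. For example, motivic cohomology gives the decomposition of integral Chow motives whenever the Quot schemes are smooth and projective over a field, whatever their dimensions.

\begin{remark}
The maps of \cite[Thm.~4.1]{J20} use $s_\nu(Q)$ in place of $s_\nu(\cA)$. Since $Q=\cA+U$, we have
$$r_{+*}\big(s_\nu(Q)\cap r_-^!\alpha\big)=\sum_{\lambda\subseteq\nu}\Phi_{j,\lambda}\big(s_{\nu/\lambda}(U)\cap\alpha\big).$$
This change is unitriangular. So those maps, with virtual pullback, also give an isomorphism for every $X$ as in Theorem~\ref{thm:chow}. Similarly, $\cA=\sE-\cB$ shows that the transpose $\Phi^t_{j,\mu}=r_{-*}(s_\mu(\cA)\cap r_+^!(-))$ satisfies
$$\Phi^t_{j,\mu}\Phi_{j,\lambda}=(-1)^{e(\delta-j)}s_{\mu/\lambda^c}(\sE),\qquad\Phi^t_{j,\mu}\Phi_{j',\lambda}=0\quad(j'\ne j).$$
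\end{remark}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
If $\sE$ is pulled back from a split model, the theorem follows from Proposition~\ref{prop:universal} and \S\ref{sec:corr}. The operators $\Phi$ and $\Psi$ commute with flat pullback and proper pushforward in $X$. Pullback along projective bundles and along torsors under vector bundles is injective on Chow groups. So Lemma~\ref{lem:split} gives the theorem when $X$ has an ample family of line bundles.

In general, it suffices to check $\Psi\Phi=1$ and $\Phi\Psi=1$ on the class of a subvariety $W$ of one of the Quot schemes $Z$. Let $V\subset X$ be its image. Cover $V$ by finitely many non-empty affine opens, and let $V'\to V$ be the blowup of the product of the ideals of their complements. The preimages of these opens are complements of effective Cartier divisors, and the relative $\sO(1)$ is ample on each of them. Hence $V'$ has an ample family. As $V'\to V$ is proper and birational, $[W]$ is the pushforward of a cycle on $Z\times_XV'$. The identities hold on that cycle, so they hold on $[W]$.
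\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
First let $X=H$ be a model over $\ZZ$. Map it to the rank zero model $\Hom(F\oplus\sO^\delta,E)$ by $\sigma\mapsto(\sigma,0)$. The two sheaves of that model pull back to $\sG$ and $\sK\oplus\sO^\delta$. Theorem~\ref{thm:flop} and proper base change give
$$h\big(\cZ_d^+;(\det Q)^d\big)\simeq h\big(\Quot_{H,d}(\sK\oplus\sO^\delta);(\det P)^d\big)\otimes\tw{(\det\sE)^d}.$$
Proposition~\ref{prop:free} now gives the first filtration in (2), and splits it when $\delta$ is even. With $\MGL$-coefficients it always splits and the line bundle twists are trivial. The Grassmann bundle formula for $\cZ_e^-\times\Gr_j(\delta)$ then gives the isomorphism in (1).

For the second filtration, tensor the first with $\tw{(\det\sE)^d}$ and apply the exact functor $\underline{\Hom}(-,\one_H)$. If $Z$ is smooth over $\ZZ$ and projective over $H$, then by (M3) and \eqref{eq:thom} this functor sends $h(Z;L)$ to
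$$h(Z;L\otimes\det T_{Z/H})\{\rank T_{Z/H}\}.$$
The ranks of $T_{Z/H}$, and its determinants modulo squares, are
$$\begin{array}{c|c|c}
Z&\text{rank}&\text{determinant}\\ \hline
\cZ_d^+&d(\delta-d)&(\det Q)^\delta\otimes(\det\sE)^d\\
\cZ_e^-\times\Gr_j(\delta)&-e(\delta+e)+j(\delta-j)&(\det U)^\delta\otimes\sO(\delta)\otimes(\det\sE)^e.
\end{array}$$
We get a filtration of $h(\cZ_d^+;(\det Q)^{d+\delta})$ whose $j$-th piece has line bundle $\sL_j'$ and Tate twist
$$e(\delta-j)-e(\delta+e)+j(\delta-j)-d(\delta-d)=-e(\delta-j).$$
It splits whenever the first one does. So the isomorphisms and filtrations exist on every model.

Fix one of them. For a pair $(T,\sE)$, let $\cS(T,\sE)$ be the space of isomorphisms in $D(T)$ between its two sides, respectively the space of filtrations together with identifications of the graded pieces. By proper base change this is a presheaf on such pairs. By (M1) it satisfies Nisnevich descent in $T$. It is also $\mathbb A^1$-invariant: pullback to $\mathbb A^1_T$ is exact and fully faithful, so its essential image is closed under extensions. Lemma~\ref{lem:descent} shows that $\cS(X,\sE)$ is non-empty for every $X$.

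The last assertion of (1) follows from Proposition~\ref{prop:universal} and Lemma~\ref{lem:split}. Indeed, the pullbacks in that lemma are injective on morphisms of $\MGL$-modules, by the projective bundle formula and (M1).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Coherent sheaves and determinantal blowups}
Let $X$ be of finite type over a field, and let $\sG$ be the cokernel of any map $\sigma\colon F\to E$ of vector bundles. Then $\sK=\operatorname{Coker}\sigma^\vee$ is its Auslander transpose. If $\rank E\ge\rank F$, Theorem~\ref{thm:chow} decomposes $CH(\Quot_{X,d}(\sG))$. Otherwise it applies to $\sigma^\vee$, and its summand $j=0$ identifies $CH(\Quot_{X,d}(\sG))$ with the image of an explicit projector on $CH(\Quot_{X,d}(\sK))$.

\begin{corollary}
Let $X$ be a Cohen--Macaulay variety and let $\delta=\rank E-\rank F\ge1$. Assume that for each $i\ge1$ the locus $\{\dim\ker\sigma(x)\ge i\}$ has codimension at least $i\delta+1$. Let $Z$ be defined by the maximal minors of $\sigma$. Then
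$$CH_k(\Bl_ZX)\simeq CH_k(X)\oplus\bigoplus_{e=1}^{\delta}\bigoplus_{\lambda\in B_{\delta-e,e}}CH_{k-e\delta+|\lambda|}(\cZ_e^-).$$
\end{corollary}

In \cite[Thm.~5.2]{J20} the required codimension is $i(\delta+i)$.

\begin{proof}
We argue as in \cite[Lem.~5.1]{J20}. The scheme $\cZ_\delta^+\subset G_+$ is the zero scheme of a section of a bundle of rank $\dim G_+-\dim X$. It is isomorphic to $X$ over $X\setminus Z$. The fibres are Grassmannians of dimension $i\delta$, so its part over $Z$ has dimension less than $\dim X$. It is therefore irreducible, Cohen--Macaulay and generically reduced, hence integral. Thus it is the closure of the graph of the rational map given by the maximal minors, which is $\Bl_ZX$. Apply Theorem~\ref{thm:chow} with $d=\delta$.
\end{proof}

\subsection{Linear series on curves}
Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field. Let $G^r_l(C)$ be the scheme of linear series of degree $l$ and dimension $r$, with $G^{-1}_l(C)=\Pic^l(C)$. Take $X=\Pic^{g-1+\delta}(C)$, and let $\sE$ be the dual of the derived pushforward of a Poincar\'e bundle. Then $\cZ^+_{r+1}=G^r_{g-1+\delta}(C)$, and Serre duality gives $\cZ^-_e\simeq G^{e-1}_{g-1-\delta}(C)$. So \cite[Thm.~5.5]{J20}, stated there for general curves, holds for all curves.

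\begin{corollary}
For every such $C$, in any characteristic, and all $\delta,r\ge0$,
$$CH_k\big(G^r_{g-1+\delta}(C)\big)\simeq\bigoplus_{j=0}^{\min\{\delta,r+1\}}\bigoplus_{\lambda\in B_{j,\delta-j}}CH_{k-(r+1)(\delta-j)+|\lambda|}\big(G^{r-j}_{g-1-\delta}(C)\big).$$
\end{corollary}

\subsection{Chow--Witt groups and real loci}
Over an infinite perfect field of characteristic not $2$, twisted Chow--Witt groups of smooth schemes are represented by the Milnor--Witt motivic cohomology spectrum \cite{MW}. This spectrum is an $\MSL$-algebra \cite{HJNY}. Over $\RR$, real realization is symmetric monoidal and sends $\MSL$ to $\mathrm{MSO}$ \cite{BHo}. After extension of scalars along $\mathrm{MSO}\to H\ZZ$, it sends the twisted motive of a smooth projective variety to the twisted cochains of its real locus. So Theorem~\ref{thm:motive}(3) gives:

\begin{corollary}
Let $X$ be of finite type over an infinite perfect field of characteristic not $2$. Assume that $\delta$ is even, and that $\cZ_d^+$ and the $\cZ_e^-$ are smooth and separated. Then
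$$\widetilde{CH}{}^k\big(\cZ_d^+,(\det Q)^d\big)\simeq\bigoplus_j\widetilde{CH}{}^{k-e(\delta-j)}\big(\cZ_e^-\times\Gr_j(\delta),\sL_j\big).$$
If the field is $\RR$ and $X$ is projective, then also
$$H^k\big(\cZ_d^+(\RR);\ZZ((\det Q)^d)\big)\simeq\bigoplus_jH^{k-e(\delta-j)}\big((\cZ_e^-\times\Gr_j(\delta))(\RR);\ZZ(\sL_j)\big),$$
where $\ZZ(L)$ is the orientation local system of $L$.
\end{corollary}

\begin{example}[The parity conditions are needed]\label{ex:sharp}
Let $X$ be the real quadric surface with $X(\RR)=S^2$, and let $d=1$.
\begin{enumerate}
\item Let $\sE$ be the ideal sheaf of a real point, so that $\delta=1$ and $\cZ_1^+$ is the blowup. The second filtration of Theorem~\ref{thm:motive}(2) applies to $h(\cZ_1^+)$, and $h(X)$ is one of its pieces. This piece is not a direct summand: $\cZ_1^+(\RR)=\RR\PP^2$ has no rational cohomology in degree $2$, while $S^2$ does.
\item Let $\sE=T_X$, so that $\delta=2$ and $\sK=0$. The only non-empty scheme $\cZ_e^-\times\Gr_j(2)$ is $X\times\PP^1$. For any line bundle twist, the rational cohomology of its real locus $S^2\times S^1$ has total dimension $4$ or $0$. But $\cZ_1^+(\RR)$ is the lens space $L(4,1)$, whose rational cohomology has total dimension $2$. So the untwisted $\MSL$-motive $h(\cZ_1^+)$ has no filtration of the above kind, for any choice of $\sL_j$.
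\end{enumerate}
\end{example}

\appendix
\section{From models to arbitrary schemes}

We use a variant, for complexes, of the contractibility of the infinite Stiefel variety \cite[\S4.2]{MV}. A \emph{motivic space} over $X$ is an $\mathbb A^1$-invariant Nisnevich sheaf of spaces on smooth $X$-schemes of finite presentation. Motivic spaces are closed under filtered colimits of presheaves. So the localization $\mathrm L$ onto motivic spaces commutes with these colimits.

\begin{lemma}\label{lem:descent}
Let $\cS$ be a presheaf of spaces on pairs $(T,\sE)$, where $\sE$ is a perfect complex on $T$ of Tor-amplitude $[0,1]$ and rank $\delta$. Assume that $\cS$ is non-empty on every model over $\ZZ$, and that $T\mapsto\cS(T,\sE_T)$ is a motivic space over $X$. Then $\cS(X,\sE)$ is non-empty.
\end{lemma}

\begin{proof}
For a perfect complex $\mathscr C$ of Tor-amplitude $[0,1]$, let $W_n(\mathscr C)$ be the presheaf of spaces of maps $\sO^n\to\mathscr C$ that are surjective on $H_0$. Extension by zero gives a colimit $W_\infty(\mathscr C)$. We claim that $\mathrm LW_\infty(\mathscr C)$ is contractible.

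The claim is Zariski local on the base, so we may choose generating sections $c_1,\dots,c_k$. For a finitely supported sequence $w=(w_1,w_2,\dots)$, with $w_i=0$ for $i\le0$, consider
$$\big((1-t)w_i+tw_{i-k}\big)_{i\ge1}\qquad\text{and}\qquad\big(tc_1,\dots,tc_k,(1-t)w_1,(1-t)w_2,\dots\big).$$
If $w$ generates, so do both sequences. This can be checked over residue fields, separately for $t=1$ and $t\ne1$. These two $\mathbb A^1$-homotopies join the identity of $W_\infty(\mathscr C)$ to a constant map, which proves the claim.

It follows that $\mathrm LW_n(\sE)$ has a section over $X$ for some $n\ge\delta$. For a point $\sO^n\to\sE_T$ of $W_n(\sE)$, the fibre is a vector bundle $F$ of rank $n-\delta$. Let $W_{n,N}\to W_n(\sE)$ classify in addition a surjection $\sO^N\to F^\vee$. The base change of $W_{n,\infty}\to W_n(\sE)$ to any smooth $X$-scheme $T$ is $W_\infty(F^\vee)\to T$. By the claim and universality of colimits, $\mathrm LW_{n,\infty}\simeq\mathrm LW_n(\sE)$. So $\mathrm LW_{n,N}$ has a section over $X$ for some $N$.

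Let $H$ be the model $\Hom(F,\sO^n)$ over the Grassmannian of rank $n-\delta$ subbundles $F\subset\sO^N$. A $T$-point of $W_{n,N}$ is a morphism $T\to H$ together with an identification of $\sE_T$ with the pullback of the tautological complex. So a point of $\cS(H)$ gives a map $W_{n,N}\to\cS$ of presheaves over $X$. It factors through $\mathrm LW_{n,N}$, and hence $\cS(X,\sE)$ is non-empty.
\end{proof}

\end{document}
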